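\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\tX}{\widetilde X}

\title[Spirals of planar analytic vector fields]{Box dimension and Minkowski content\\ of spirals of planar analytic vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every bounded trajectory of a planar analytic vector field with isolated zeros has a box dimension $d$. We give a formula for $d$ in terms of a resolution of singularities and the return map, valid near arbitrarily degenerate foci and polycycles. If $1<d<2$, the area of the $\eps$-neighborhood of the trajectory is asymptotic to $C\eps^{2-d}|\log\eps|^\beta$, with $C>0$ and an explicit $\beta$. This decides Minkowski measurability and answers, as a special case, a question of Vlah.

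We also exhibit polynomial foci of degree seven whose dimensions fill an interval. In particular, the dimension of a focus can be irrational, and foci of fixed degree have continuous bi-Lipschitz moduli.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with the following question:
\emph{How densely does a trajectory of an analytic vector field fill the plane as it spirals?}

Let $X$ be a real analytic vector field with isolated zeros on an open set $U\subseteq\R^2$. Let $\gamma$ be a nonconstant forward trajectory which is \emph{bounded}, meaning that its closure in $U$ is compact. Either $\gamma$ is a curve of finite length, or it is a \emph{spiral}: it tends to a singular point, a periodic orbit or a polycycle, making infinitely many turns.

Denote by $|\gamma_\eps|$ the area of the Euclidean $\eps$-neighborhood of $\gamma$. The \emph{box dimension} of $\gamma$ is
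$$
d=\dim_B\gamma=2-\lim_{\eps\to0}\frac{\log|\gamma_\eps|}{\log\eps},
$$
provided that the limit exists. Curves of finite length have $d=1$. The trajectory is \emph{Minkowski nondegenerate} if $|\gamma_\eps|\asymp\eps^{2-d}$. It is \emph{Minkowski measurable} if $\eps^{d-2}|\gamma_\eps|$ has a finite positive limit, called the \emph{Minkowski content}.

The dimension of spirals was studied by Dupain, Mend\`es France and Tricot \cite{DMT,T}. \v Zubrini\'c and \v Zupanovi\'c \cite{ZZ1,ZZ2} computed it near weak foci and limit cycles, and related it to the number of limit cycles born in a bifurcation. Resman \cite{R} treated the saddle loop. Crnkovi\'c, Huzak and Resman \cite{CHR} treated passages near hyperbolic saddles and semi-hyperbolic points, as well as hyperbolic polycycles. See \cite{HRZ} for a survey.

Much less was known at non-elementary singular points, where different parts of one turn shrink at different rates. Huzak, Vlah, \v Zubrini\'c and \v Zupanovi\'c \cite{HVZZ} studied an explicit family of degenerate foci, recalled in \eqref{eq:family}. They found the dimension in the homogeneous case and conjectured it in general. Vlah \cite{V} recently proved their conjecture, including Minkowski nondegeneracy. In \cite[Section 5]{V} he points out two remaining problems. The Minkowski measurability of these spirals is open, and for more general fields of the same type the dimension is obtained only under an additional bi-Lipschitz hypothesis.

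We determine the dimension for all $X$ and $\gamma$, and the leading term of $|\gamma_\eps|$ whenever $1<d<2$. The main step is an averaging argument. Across the turns, the indicator function of $\gamma_\eps$ oscillates much faster than the geometry of the foliation changes, so it can be replaced by its mean over one gap. For orbits of germs on the line, the passage from a discrete to a continuous count of iterates appears in \cite{MRRZ}, and the replacement of rapidly oscillating coefficients by their means in \cite{MRR}. After averaging, $|\gamma_\eps|$ becomes an integral, which we evaluate on a resolution of singularities, as is classical for Laplace integrals \cite{AGV}. About the return map we need only Dulac's asymptotic expansions. The finiteness theorem for limit cycles is not used.

\begin{remark}[Notation]
We write $A\sim B$ if $A/B\to1$, and $A\asymp B$ if $A/B$ stays between two positive constants. Unless they are fixed in a statement, $c$ and $C$ denote positive constants which may change from line to line. Backward trajectories are covered by reversing time.
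\end{remark}

\section{Main results}

Theorem A expresses $|\gamma_\eps|$ by an integral. It is used to prove our main result, Theorem B, which gives the dimension and the leading term. Theorem C describes a family of examples.

Let $\gamma$ be a spiral. Fix a resolution $\pi\colon M\to U$ of $X$ as in Subsection~\ref{ss:res}, and let $\tX$ denote a local generator of the lifted foliation. The lift of $\gamma$ accumulates on a cyclic chain of regular orbits $S_1,\dots,S_r$, the \emph{sides}, joined at singular points, the \emph{corners}. A periodic orbit is a chain without corners. To each side we attach two integers:
\begin{equation}\label{eq:ab}
a_i:=\operatorname{ord}_{S_i}|d\pi(\tX)|,\qquad b_i:=1+\operatorname{ord}_{S_i}\det d\pi .
\end{equation}
They satisfy $0\le a_i\le b_i$. If $S_i$ is not contracted by $\pi$, then $a_i=0$ and $b_i=1$.

Take a half-transversal to $S_i$ crossed by the spiral, with a smooth coordinate vanishing on $S_i$. Let $x^{(i)}_n\to0$ be the coordinates of the successive crossings. Proposition~\ref{prop:return} provides a distinguished half-transversal $\Sigma_0$, with return map $P$, such that $\gamma$ is of exactly one of three types:
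\begin{itemize}
\item \emph{fast}: $x_n^{(i)}=O(e^{-cn})$ for all $i$;
\item \emph{flat}: $x-P(x)=O(x^K)$ for every $K$;
\item \emph{finite}: $x-P(x)\sim c\,x^{1+\nu}|\log x|^m$, with $c,\nu>0$ and an integer $m\ge0$.
\end{itemize}
For a spiral of finite type, the following limits exist:
\begin{equation}\label{eq:nu}
\nu_i:=\lim_{n\to\infty}\frac{\log n}{\log (1/x_n^{(i)})}\in[0,\infty).
\end{equation}

Fix a small $x_*>0$. Let $\cA\subset\R^2$ be the annulus swept out by the arcs of orbits that start on $\Sigma_0$ at a coordinate $\sigma\in(0,x_*)$ and end at their first return. We regard $\sigma$ as a function on $\cA$, and define the \emph{gap function}
$$
\delta:=\frac{\sigma-P(\sigma)}{|\nabla\sigma|}.
$$
It is the first-order approximation to the distance between consecutive turns.

\begin{thmA}[Averaged tube formula]
If $\gamma$ is a spiral of finite type, then for every $\eta>0$,
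$$
|\gamma_\eps|=(1+o(1))\int_{\cA}\min\Big\{1,\frac{2\eps}{\delta}\Big\}\,dA+O(\eps^{1-\eta}),\qquad\eps\to0 .
$$
\end{thmA}

The proof is in Section~\ref{sec:A}.

\begin{thmB}[Dimension and content of analytic spirals]
A fast spiral has box dimension $1$, and a flat spiral has box dimension $2$. For a spiral $\gamma$ of finite type, put
$$
\theta_i:=\frac{b_i}{\nu_i-a_i+b_i}\in(0,\infty],\qquad\theta:=\min_i\theta_i .
$$
Then
$$
\dim_B\gamma=\max\{1,\,2-\theta\}.
$$
If $\theta<1$, there is a constant $C>0$ such that
\begin{equation}\label{eq:main}
|\gamma_\eps|\sim C\,\eps^{\theta}\,|\log\eps|^{\kappa-m\theta},\qquad\eps\to0 .
\end{equation}
Here $\kappa=1$ if two sides with $\theta_i=\theta$ meet at a corner, and $\kappa=0$ otherwise.
\end{thmB}

The proof is in Section~\ref{sec:B}. The next statement is an immediate consequence.

\begin{corollary}
Every bounded trajectory of a planar analytic vector field with isolated zeros has a box dimension $d$. If $1<d<2$, then Minkowski nondegeneracy, Minkowski measurability and the equality $\kappa=m\theta$ are equivalent.
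\end{corollary}

For elementary polycycles the resolution can be eliminated from the answer. In the hyperbolic case, the value of the dimension below is due to \cite{R,CHR}.

\begin{corollary}[Elementary polycycles]\label{cor:poly}
Let a spiral $\gamma$ of finite type tend to a polycycle whose vertices are hyperbolic or semi-hyperbolic. Let $\bar\nu$ be the largest of the limits \eqref{eq:nu} over the sides of this polycycle. Then
$$
|\gamma_\eps|\sim C\big(\eps\,|\log\eps|^{-m}\big)^{1/(1+\bar\nu)} .
$$
In particular, $\gamma$ is Minkowski measurable if and only if $m=0$.
\end{corollary}

The dimensions of the foci in \cite{ZZ1,HVZZ,V} are rational, and their spirals are nondegenerate when $d>1$. Both properties fail in general.

\begin{thmC}
Let $F=x^2+y^2$ and $G=x^4+y^2$. For $\alpha>0$, let $X_\alpha$ be the field
$$
\dot x=-2y(G+\alpha F)-xFG,\qquad \dot y=2xG+4\alpha x^3F-yFG .
$$
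Every nonconstant forward trajectory $\gamma$ of $X_\alpha$ spirals to the origin, and
$$
\dim_B\gamma=\begin{cases}4/3,&0<\alpha\le1/3,\\[2pt]
\dfrac{5+9\alpha}{4+6\alpha},&1/3\le\alpha\le1,\\[6pt]
7/5,&\alpha\ge1.\end{cases}
$$
It is Minkowski measurable, except in two cases:
$$
|\gamma_\eps|\sim C\eps^{2/3}|\log\eps|\ \ \text{for }\alpha=\tfrac13,\qquad
|\gamma_\eps|\sim C\eps^{3/5}|\log\eps|^{-3/5}\ \ \text{for }\alpha=1 .
$$
\end{thmC}

The proof is in Subsection~\ref{ss:C}. Bi-Lipschitz maps preserve the box dimension. Hence no two of the germs $X_\alpha$, $1/3\le\alpha\le1$, are orbitally bi-Lipschitz equivalent, although they are all topologically equivalent.

\subsection{Model foci}

When one weighted blow-up suffices, the content is explicit. Let $1\le p\le q$ be integers, and let the origin be an isolated zero of $X$. Assume that, in the coordinates $(x,y)=(\rho^p\cos\varphi,\rho^q\sin\varphi)$, the orbits satisfy
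$$
\frac{d\rho}{d\varphi}=\rho\,R(\rho,\varphi),
$$
with $R$ analytic near the circle $\rho=0$. This holds whenever the leading $(p,q)$-quasihomogeneous part of $X$ has no characteristic direction. Assume also that the return map on $\{\varphi=0\}$ is $\rho\mapsto\rho-c\rho^{1+\nu}+\cdots$, with $c>0$ and $\nu\ge1$. Put
$$
g(\varphi):=\exp\int_0^\varphi R(0,t)\,dt,\qquad j:=g^{p+q}\,(p\cos^2\varphi+q\sin^2\varphi).
$$
Let $w:=|(g^p\cos\varphi)'|$ if $p<q$, and $w:=|(g^pe^{i\varphi})'|$ if $p=q$.

\begin{proposition}\label{prop:model}
If $\nu\le p$, the spirals of this focus have dimension $1$. If $\nu>p$, they are Minkowski measurable, of dimension $2-\theta$ with $\theta=\frac{p+q}{\nu+q}$, and their content is
$$
\Big(\frac1{p+q}+\frac1{\nu-p}\Big)\Big(\frac2c\Big)^{\theta}\int_0^{2\pi}j^{1-\theta}w^{\theta}\,d\varphi .
$$
\end{proposition}

The proof is in Subsection~\ref{ss:model}. The foci of \cite{HVZZ,V} arise from the weak focus $\dot r=-r^{2k+1}$, $\dot\varphi=1$, by the substitution $(x,y)\mapsto(x^q,y^p)$ and a change of time:
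\begin{equation}\label{eq:family}
\begin{aligned}
\dot x&=-p\,y^{2p-1}-p\,x^qy^{p-1}(x^{2q}+y^{2p})^k,\\
\dot y&=q\,x^{2q-1}-q\,x^{q-1}y^p(x^{2q}+y^{2p})^k .
\end{aligned}
\end{equation}
Here $p\le q$ are odd and $k\ge1$. On $\{\varphi=0\}$ we have $r=\rho^{pq}$, so $\nu=2kpq>p$ and $c=2\pi/(pq)$. We recover the dimension $2-\frac{1+p/q}{1+2kp}$ established in \cite{V}, and settle the question left open there.

\begin{corollary}
All spirals of \eqref{eq:family} are Minkowski measurable.
\end{corollary}

\section{Auxiliary definitions and results}

\subsection{The resolution}\label{ss:res}

We shrink $U$ so that $X$ has finitely many zeros. Apply embedded resolution to the function $|X|^2$, and then the Bendixson--Seidenberg reduction theorem; see \cite[\S8]{IY} and \cite[Chapter 3]{DLA}. This gives a composition $\pi\colon M\to U$ of finitely many point blow-ups over the zeros of $X$, with exceptional divisor $E$, such that:
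\begin{enumerate}
\item[(R1)] $E$ has normal crossings, and locally $X\circ\pi$ is a monomial in the equations of $E$ times a nowhere vanishing analytic vector;
\item[(R2)] locally, the pull-back of $X$ is a Laurent monomial in the equations of $E$ times an analytic field $\tX$, whose zeros are isolated and have real eigenvalues, not both zero;
\item[(R3)] each component of $E$ is invariant or everywhere transverse to $\tX$.
\end{enumerate}
We call any such $\pi$ a \emph{resolution}. Note that (R1) is preserved by further blow-ups. The Jacobian $\det d\pi$ is locally a monomial times a unit. By (R1) and (R2), $d\pi(\tX)$ is locally a monomial times a nowhere vanishing vector. Thus the orders in \eqref{eq:ab} are well defined.

We use the following classical description. It combines the Poincar\'e--Bendixson theorem with the smooth orbital normal forms of elementary singular points; see \cite[\S\S9, 24]{IY} and \cite[Chapter 2]{DLA}.

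Let $\gamma$ be bounded and not periodic. If its lift converges to a point, it has finite length. Otherwise the lift accumulates on a chain of sides, and passes each corner through a hyperbolic sector. Finitely many half-transversals, which the spiral crosses in cyclic order, then cut the annulus $\cA$ into \emph{pieces} with disjoint interiors. Each piece has $C^\infty$ coordinates $(x,y)$ on $M$ in which $\tX$, multiplied by a nonvanishing smooth function of either sign, is
$$
\dot x=x\,\ell(x,y),\qquad\dot y=-y .
$$
There are three kinds of pieces:
\begin{enumerate}
\item[(a)] \emph{regular}: $\ell=0$, on the box $0<x\le1$, $e^{-1}\le y\le1$;
\item[(b)] \emph{saddle}: $\ell=\lambda+xy\,\ell_1(x,y)\in[\lambda/2,2\lambda]$ with $\lambda>0$, on the box $(0,1]^2$;
\item[(c)] \emph{semi-hyperbolic}: $\ell=x^k/(c_0+c_1x^k)$ with $k\ge1$ and positive denominator, on the box $(0,1]^2$.
\end{enumerate}
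We put $\lambda:=0$ in cases (a) and (c). The piece consists of the arcs of orbits in the box which meet $\{y=1\}$ at small $x$. Its two transversals are $\{y=1\}$ and either $\{y=e^{-1}\}$ or $\{x=1\}$. We may assume that every side carries a regular piece.

The spiral never crosses $E$. Hence, by (R3), $E$ meets the closure of a box only along its sides: $\{x=0\}$ and, in cases (b) and (c), $\{y=0\}$.

\subsection{Logarithmic coordinates}

In a box, put $u=-\log x$, $v=-\log y$, and $\Phi(u,v):=\pi(x,y)$. The box becomes $u\ge0$, $v\ge0$, with $v\le1$ in case (a). We choose the charts so that all of the above remains valid on the \emph{enlarged box}, where these inequalities are relaxed by $1$. The map $\Phi$ is injective there, and $D\Phi$ is bounded.

Let $(a,b)$ and $(a',b')$ be the integers \eqref{eq:ab} of the sides $\{x=0\}$ and $\{y=0\}$. In case (a) put $a'=b'=0$. Then
\begin{equation}\label{eq:mono}
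\begin{aligned}
J&:=|\det D\Phi|=e^{-bu-b'v}J_0(x,y),\\
V&:=D\Phi\cdot(-\ell,1)=e^{-au-a'v}V_0(x,y),
\end{aligned}
\end{equation}
where $J_0$ and $V_0$ are smooth and nonvanishing up to the sides. Since $J=|\det(\partial_u\Phi,V)|\le C|V|$, we have $a\le b$ and $a'\le b'$.

Let $h(u,v)$ be the value of $u$ at which the orbit through $(u,v)$ meets $\{v=0\}$. It is a first integral on the enlarged box, and each level set is one arc of an orbit.

\begin{lemma}\label{lem:piece}
\begin{enumerate}
\item The images under $\Phi$ of the arcs of orbits have bounded length, and $\Phi(\{h\ge H\})$ has area $O(e^{-cH})$.
\item As $h\to\infty$, we have $h=u+\lambda v+o(1)$ and $\partial_uh=1+o(1)$. This holds uniformly on the enlarged box in cases (a) and (b), and uniformly for $v\le Kh$, with any fixed $K$, in case (c).
\item Let $T(h)$ be the value of $v$ at which the orbit meets $\{u=0\}$. In case (b), $T(h)=h/\lambda+o(1)$ and $T'(h)\to1/\lambda$. In case (c), $T(h)=\frac{c_0}k(e^{kh}-1)+c_1h$.
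\end{enumerate}
\end{lemma}

The proof is in the Appendix.

\subsection{The return map}

Follow the spiral through one turn. We raise the \emph{level} by one when it crosses a piece of kind (c) from $\{y=1\}$ to $\{x=1\}$, and lower it by one when it crosses such a piece in the opposite direction. Let $D$ be the total change of level. If $D\ge0$, there is a transversal such that, starting from it at level $0$, all levels along a turn are nonnegative. We take it as $\Sigma_0$.

Part (1) of the next proposition goes back to Dulac \cite{D}; see also \cite{I}. We include the argument because we need this particular choice of $\Sigma_0$.

\begin{proposition}\label{prop:return}
\begin{enumerate}
\item We have $D\ge0$, and $\gamma$ is fast, flat or of finite type. In the last two cases $D=0$.
\item Let $\gamma$ be of finite type. On a transversal, let $h=-\log x$ be the logarithmic coordinate, $h_n$ the successive crossings, and $h\mapsto h+\Delta(h)$ the return map. If the transversal belongs to a side $S_i$ of level $0$, then $\nu_i>0$ and
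\begin{equation}\label{eq:Delta}
\Delta(h)\sim c\,h^me^{-\nu_ih},\qquad \nu_ih_n\sim\log n .
\end{equation}
If the level is positive, then $h_n\ge n^c$ for large $n$, and $\nu_i=0$.
\item In the same case, consider a piece whose transversal $\{y=1\}$ has level $0$. On its image, $\delta\sim\Delta(h)/|\nabla h|$ uniformly as $h\to\infty$, where $\nabla$ is the Euclidean gradient in the original plane.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $\cD$ be the set of germs at $0^+$ of increasing homeomorphisms with an asymptotic expansion
$$
cx^{s}\Big(1+\sum_{j\ge1}x^{s_j}P_j(\log x)\Big),
$$
where $c,s>0$, $0<s_1<s_2<\cdots\to\infty$, and the $P_j$ are polynomials. This is a group. It contains the smooth changes of coordinate and the transition maps of hyperbolic saddles \cite{D}, \cite[\S24]{IY}.

Let $\mathbf e(x)=\exp(-1/x)$. By Lemma~\ref{lem:piece}(3), a transition that raises the level has the form $\mathbf e\circ f$ with $f\in\cD$. One that lowers the level is the inverse of such a map. If $f\in\cD$ has leading term $cx^s$, then
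$$
\mathbf e^{-1}\circ f\circ\mathbf e(x)=\frac{x}{s-x\log c}+O(x^K)\quad\text{for all }K,
$$
so this conjugate belongs to $\cD$.

Suppose $D\ge0$. Cancel the pairs $\mathbf e^{-1},\mathbf e$, starting from the innermost ones. The transition from $\Sigma_0$ to a transversal of level $j$ then takes the form
\begin{equation}\label{eq:word}
f_j\circ\mathbf e\circ\cdots\circ f_1\circ\mathbf e\circ f_0,\qquad f_0,\dots,f_j\in\cD .
\end{equation}
In particular it is $O(x^c)$, and if $D>0$, then $P(x)=O(x^K)$ for all $K$. If $D$ were negative, the same argument for the reversed flow would give a transversal on which $P(x)>x$ for small $x$. This is impossible, since the crossings tend to $0$.

If $D>0$, the spiral is fast. If $D=0$, then $P\in\cD$. If the leading term of $P$ is not $x$, then $P(x)\le(1-c)x$ near $0$, because the crossings tend to $0$; the spiral is again fast. Otherwise $x-P(x)$ has either the zero expansion or a first nonzero term, which must be positive. These are the flat and the finite case.

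(2) Let $\cG$ be the group of germs at $+\infty$ of $C^1$ maps $T$ such that, for some $s>0$ and $s'\in\R$,
$$
T(t)=st+s'+o(1),\qquad T'(t)\to s .
$$
If $T\in\cG$, then $\log\circ\,T\circ\exp\in\cG$. In logarithmic coordinates, smooth changes of coordinate and transitions of kinds (a) and (b) belong to $\cG$. For kind (c) we have $\log\circ\,T\in\cG$. Consequently all transitions belong to $\cG$ if, on each transversal of level $j$, we use the $j$-fold logarithm of $h$ as the coordinate.

On $\Sigma_0$, with $t=-\log\sigma$, the displacement is
$$
\Delta_0(t)\sim\frac{\sigma-P(\sigma)}\sigma\sim c\,t^me^{-\nu t}.
$$
Hence the crossings satisfy $e^{\nu t_{n+1}}-e^{\nu t_n}\sim c\nu t_n^m$, which gives $\nu t_n\sim\log n$. On another transversal of level $0$ we have $h=T(t)$ with $T\in\cG$. By the mean value theorem,
\begin{equation}\label{eq:conj}
\Delta(h)=T(t+\Delta_0(t))-T(t)\sim s\,\Delta_0(t).
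\end{equation}
This proves \eqref{eq:Delta}, with $\nu_i=\nu/s$. At level $j\ge1$, the $j$-fold logarithm of $h_n$ is asymptotic to $c\log n$. This gives the remaining claim.

(3) On the piece, $h=T(-\log\sigma)$ with $T\in\cG$. Thus $|\nabla h|\sim s|\nabla\sigma|/\sigma$, and we conclude by \eqref{eq:conj}.
\end{proof}

\section{Proof of Theorem A}\label{sec:A}

Fix $\eta\in(0,\frac12)$, and put $N=\lfloor\eps^{-\eta}\rfloor$ and $\Lambda=\log(1/\eps)$. We call a quantity \emph{negligible} if it is $O(\eps^{1-2\eta})$. As $\eta$ is arbitrary, it suffices to prove the formula up to a negligible term.

Call a piece \emph{principal} if its transversal $\{y=1\}$ has level $0$. For such a piece $Q$, let $\nu$ and $c$ now denote the exponent and the constant in \eqref{eq:Delta} on that transversal. Define
\begin{equation}\label{eq:f}
f:=\min\Big\{J,\ \frac{2\eps\,|V|\,e^{\nu(u+\lambda v)}}{c\,(1+u+\lambda v)^m}\Big\},\qquad
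I_Q(\eps):=\iint f\,du\,dv ,
\end{equation}
where the integral is over the whole box. We prove that both $|\gamma_\eps|$ and the integral in Theorem A are equal to
\begin{equation}\label{eq:sum}
(1+o(1))\sum_{Q\text{ principal}}I_Q(\eps)+O(\eps^{1-2\eta}).
\end{equation}

\smallskip
\emph{Step 1. The first $N$ turns.}
Let $x_n$ be the crossings of $\Sigma_0$, and let $\cA_N=\{\sigma\le x_N\}$. The boundary of $\cA_N$ lies in the union of one turn of $\gamma$, an arc of the transversal, and the limit set. By Lemma~\ref{lem:piece}(1), this is a bounded number of curves of bounded length, and the part of $\gamma$ before the $N$-th crossing has length $O(N)$. Every point of $\gamma_\eps\setminus\cA_N$ is within $\eps$ of one of these curves. Thus, for a spiral of any type,
\begin{equation}\label{eq:outer}
|\gamma_\eps\setminus\cA_N|=O(N\eps).
\end{equation}
By the coarea formula and \eqref{eq:Delta} on $\Sigma_0$,
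$$
\int_{\cA\setminus\cA_N}\frac{2\eps}\delta\,dA\le C\eps\int_{x_N}^{x_*}\frac{d\sigma}{\sigma-P(\sigma)}\le\eps N^{1+o(1)}.
$$
Both quantities are negligible.

\smallskip
\emph{Step 2. Regions of small area.}
In each piece, number the arcs of $\gamma$ so that $\cA_N$ corresponds to $\{h\ge h_N\}$. If the piece is not principal, then $h_N\ge N^c$, and the image of this set has negligible area by Lemma~\ref{lem:piece}(1).

Fix a principal piece. Call a point of it \emph{good} if
$$
h\ge h_N\quad\text{and}\quad J\ge\eps^{1-\eta}.
$$
By \eqref{eq:mono},
\begin{equation}\label{eq:small}
\iint_{\{J\le2\eps^{1-\eta}\}}J\,du\,dv=O(\eps^{1-\eta}\Lambda).
\end{equation}
So only good points matter in $|\gamma_\eps|$ and in the integral of Theorem A.

The same is true for $I_Q$. Indeed, $f\le J$, so by \eqref{eq:small} it remains to consider the set where $J\ge\eps^{1-\eta}$ and $h<h_N$. This set has measure $O(\Lambda^2)$ in the $(u,v)$-plane. On it $u+\lambda v\le h_N+C$, by Lemma~\ref{lem:piece}(2) in case (b), and because $u\le h$ in the other cases. Hence $f\le\eps N^{1+o(1)}$ there.

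At a good point, $v=O(\Lambda)$ and $h\ge h_N\sim\eta\Lambda/\nu$. Therefore Lemma~\ref{lem:piece}(2) applies uniformly within distance $1$ of the good set.

\smallskip
\emph{Step 3. The spiral in a disc of radius $\eps$.}
We have $dh=\partial_uh\,(du+\ell\,dv)$. With $V^\perp$ denoting the rotation of $V$ by a right angle, it follows that
\begin{equation}\label{eq:grad}
\nabla h=\pm\,\partial_uh\,\frac{V^\perp}J .
\end{equation}
Together with Proposition~\ref{prop:return}, this gives, uniformly at good points,
\begin{equation}\label{eq:density}
J\min\Big\{1,\frac{2\eps}\delta\Big\}\sim J\min\Big\{1,\frac{2\eps|\nabla h|}{\Delta(h)}\Big\}\sim f .
\end{equation}
Hence the integral in Theorem A equals \eqref{eq:sum}.

Let $z$ be a good point. On the unit disc about $z$ we have $\|D\Phi^{-1}\|\le C/J\le C\eps^{\eta-1}$. Lifting radii, we see that the Euclidean disc $B$ of radius $\eps$ about $\Phi(z)$ is the image of a set within distance $C\eps^\eta$ of $z$. By \eqref{eq:mono} and \eqref{eq:grad}, the vector $\nabla h$ is constant on $B$ up to a relative error $o(1)$. So $h(B)$ is an interval with endpoints
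$$
h(z)\pm(1+o(1))\,\eps\,|\nabla h(\Phi(z))| .
$$
In the enlarged box, for large $h$, the spiral consists exactly of the arcs $\{h=h_n\}$. Thus $\Phi(z)\in\gamma_\eps$ if and only if this interval contains some $h_n$.

\smallskip
\emph{Step 4. Averaging.}
For fixed $v$ and $n\ge N$, call the horizontal segment between the arcs $\{h=h_n\}$ and $\{h=h_{n+1}\}$ a \emph{cell}. Consider a cell containing a good point. Its length is $(1+o(1))\Delta(h_n)=o(1)$, so Step 3 applies at all of its points. The functions $J$, $|\nabla h|$, $\Delta(h)$ and $\partial_uh$ are constant on it up to factors $1+o(1)$. By Step 3, the proportion of the cell which is mapped into $\gamma_\eps$ is
$$
(1+o(1))\min\Big\{1,\frac{2\eps|\nabla h|}{\Delta(h_n)}\Big\}.
$$
By \eqref{eq:density}, uniformly over these cells,
\begin{equation}\label{eq:cell}
\int_{\rm cell}\mathbf 1_{\gamma_\eps}(\Phi)\,J\,du=(1+o(1))\int_{\rm cell}f\,du .
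\end{equation}

We sum \eqref{eq:cell} over the cells and integrate in $v$. Some cells contain both good points and points that are not good. If $J<\eps^{1-\eta}$ somewhere on such a cell, it is covered by \eqref{eq:small}, which also holds on the enlarged box. The only other possibility is that the cell crosses $\{u=0\}$ in a piece of kind (b). Since $f$ changes by a bounded factor over unit distances, for such a cell
$$
\int_{\rm cell}f\,du=o(1)\int_0^1f(u,v)\,du .
$$
These cells therefore contribute $o(I_Q)$ in total. We conclude that $|\gamma_\eps|$ also equals \eqref{eq:sum}.
\qed

\section{Proof of Theorem B}\label{sec:B}

\emph{Fast spirals.} Take $N=\lfloor\eps^{-\eta}\rfloor$. In every piece $h_N\ge cN$, so $\cA_N$ has area $O(e^{-cN})$ by Lemma~\ref{lem:piece}(1). By \eqref{eq:outer}, $|\gamma_\eps|=O(\eps^{1-\eta})$ for every $\eta>0$. Since $\gamma$ contains an arc, $|\gamma_\eps|\ge c\eps$. Hence $d=1$.

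\smallskip
\emph{Flat spirals.} Take a regular piece on the side of $\Sigma_0$. There the spiral consists of the segments $x=x_n$, and $x_n-x_{n+1}=O(x_n^K)$ for all $K$. The map $\pi$ is Lipschitz in the chart. Hence, for any $\eta>0$ and small $\eps$, the image of $\{x\le\eps^\eta\}$ lies in $\gamma_\eps$. Its area is at least $c\eps^{b\eta}$ by \eqref{eq:mono}. Hence $d=2$.

\smallskip
\emph{Spirals of finite type.} Consider a principal piece $Q$. Its side $\{x=0\}$ has exponent $\nu$. In cases (b) and (c), the side $\{y=0\}$ has exponent $\nu'=\lambda\nu$, by Lemma~\ref{lem:piece}(3) and Proposition~\ref{prop:return}(2). Put
$$
L=\nu-a+b,\qquad L'=\lambda\nu-a'+b',\qquad\vartheta=b/L,\qquad\vartheta'=b'/L',
$$
with $\vartheta'=\infty$ when $L'=0$, as in case (a). Thus $\vartheta$ and, in cases (b) and (c), $\vartheta'$ are the numbers $\theta_i$ of the sides of $Q$. By \eqref{eq:mono} and \eqref{eq:f},
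\begin{equation}\label{eq:IQ}
I_Q(\eps)=\iint e^{-bu-b'v}\min\Big\{J_0,\ \frac{\eps\,W\,e^{Lu+L'v}}{(1+u+\lambda v)^m}\Big\}\,du\,dv,
\end{equation}
where $W=2|V_0|/c$. Both $J_0$ and $W$ are positive continuous functions of $(x,y)$ on the closed box.

\begin{lemma}\label{lem:int}
Let $\tau=\min\{\vartheta,\vartheta'\}$. If $\tau\ge1$, then $I_Q(\eps)=O(\eps^t)$ for every $t<1$. If $\tau<1$, then for some $C_Q>0$,
$$
I_Q(\eps)\sim C_Q\,(\eps\Lambda^{-m})^{\tau}\cdot\begin{cases}1,&\vartheta\ne\vartheta',\\ \Lambda,&\vartheta=\vartheta'.\end{cases}
$$
\end{lemma}

The proof is in the Appendix. We insert these estimates in \eqref{eq:sum}.

If $\theta\ge1$, then $|\gamma_\eps|=O(\eps^t)$ for every $t<1$, and $d=1$.

Let $\theta<1$, and choose $\eta$ with $1-2\eta>\theta$. A side of positive level has $\nu_i=0$, and hence $\theta_i\ge1$. So every side with $\theta_i=\theta$ has level $0$, and every piece adjacent to it is principal. The pieces with $\tau>\theta$ are of lower order. The others contribute terms with positive coefficients, which cannot cancel. The extra factor $\Lambda$ occurs exactly when $\kappa=1$. This proves \eqref{eq:main}.
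\qed

\begin{proof}[Proof of Corollary~\ref{cor:poly}]
A side of the original polycycle has $\theta_i=1/(1+\nu_i)$.

At a hyperbolic vertex whose sides have exponents $\nu,\nu'$, one blow-up gives (R1)--(R3). The new side has $a=1$, $b=2$ and exponent $\nu+\nu'$. Its number $\theta_i$ is $2/(1+\nu+\nu')>1/(1+\bar\nu)$.

At a semi-hyperbolic vertex of multiplicity $k+1$, the components of $X$ generate the ideal $(x^{k+1},y)$ in suitable analytic coordinates. We blow up the semi-hyperbolic point $k+1$ times. The $j$-th new side appears in the chart $y=x^jy_1$ and has $a=j$, $b=j+1$. By Lemma~\ref{lem:piece}(2), its exponent is the exponent $\nu$ of the strong separatrix. Its number $\theta_i$ is $(j+1)/(1+\nu)>1/(1+\bar\nu)$.

Some side of the resolved chain has a positive exponent, so $\bar\nu>0$. Hence $\theta=1/(1+\bar\nu)<1$, and this value is attained only on original sides. No two of these meet after the blow-ups, so $\kappa=0$.
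\end{proof}

\section{Examples}

\subsection{Model foci: proof of Proposition~\ref{prop:model}}\label{ss:model}

Take an analytic half-transversal to the side of $\Sigma_0$. Its image is an analytic arc ending at the origin, along which $\rho$ and $\varphi$ are convergent Puiseux series in the parameter. Hence the transition from this arc to $\{\varphi=0\}$ is a convergent Puiseux series. In logarithmic coordinates, the transition from $\Sigma_0$ to $\{\varphi=0\}$ therefore belongs to $\cG$.

By \eqref{eq:conj}, the spiral is of finite type. As in Proposition~\ref{prop:return}(3), replacing $\Sigma_0$ by $\{\varphi=0\}$ changes $\delta$ by a factor tending to $1$ at the origin. The region outside a fixed neighborhood of the origin contributes $O(\eps)$ to the integral. Thus Theorem A holds with $\sigma$ equal to the value of $\rho$ at $\varphi=0$.

The orbits are $\rho=\sigma g(\varphi)+O(\sigma^2)$, analytically in $(\sigma,\varphi)$. In these coordinates the area element is $\sigma^{p+q-1}(j+O(\sigma))\,d\sigma\,d\varphi$. The length element along an orbit is $\sigma^p(w+O(\sigma))\,d\varphi$. So the integral in Theorem A is
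$$
\int_0^{2\pi}\!\!\int_0^{x_*}\min\Big\{\sigma^{p+q-1}(j+O(\sigma)),\ \frac{2\eps}c\,\sigma^{p-\nu-1}(w+O(\sigma))\Big\}\,d\sigma\,d\varphi .
$$
If $\nu\le p$, this is $O(\eps|\log\eps|)$, and $d=1$.

If $\nu>p$, substitute $\sigma=\eps^{1/(\nu+q)}\zeta$ and divide by $\eps^\theta$. The new integrand is bounded by the integrable function $C\min\{\zeta^{p+q-1},\zeta^{p-\nu-1}\}$. By dominated convergence, the limit is
$$
\int_0^{2\pi}\!\!\int_0^\infty\min\Big\{j\,\zeta^{p+q-1},\ \frac{2w}c\,\zeta^{p-\nu-1}\Big\}\,d\zeta\,d\varphi .
$$
Splitting the inner integral at $\zeta^{\nu+q}=2w/(cj)$ gives the stated content. It is positive, because $w\not\equiv0$.
\qed

\subsection{A continuous family of dimensions: proof of Theorem C}\label{ss:C}

\emph{The return map.} Let $(r,\varphi)$ be polar coordinates, and let $H=FG^\alpha$. A direct computation gives, away from the origin,
$$
\dot\varphi=2G+\alpha(4x^4+2y^2)>0,\qquad\frac{d\log H}{d\varphi}=-r^2 .
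$$
As $H$ is proper and vanishes only at the origin, every nonconstant trajectory spirals to the origin.

We have $\partial\log H/\partial\log r\in[2+2\alpha,2+4\alpha]$, so $r$ is a function of $(H,\varphi)$. During one turn, $H$ changes by a factor $1+o(1)$. Hence the decrease of $\log H$ in one turn is asymptotic to $\int_0^{2\pi}r(H,\varphi)^2\,d\varphi$.

Put $r_0=H^{1/(2+4\alpha)}$. From $H\asymp r^{2+2\alpha}\max\{|\sin\varphi|,r\}^{2\alpha}$ we obtain
$$
r^2\asymp H^{1/(1+\alpha)}\max\{|\sin\varphi|,r_0\}^{-2\alpha/(1+\alpha)} .
$$
The decrease is therefore $\asymp H^\mu|\log H|^m$, where
$$
(\mu,m)=\Big(\frac1{1+\alpha},0\Big),\quad\Big(\frac12,1\Big),\quad\Big(\frac3{2+4\alpha},0\Big)
$$
for $\alpha<1$, $\alpha=1$ and $\alpha>1$, respectively.

\smallskip
\emph{The resolution.} The lowest-order part of $X_\alpha$ is $(-2y(y^2+\alpha F),\,2xy^2)$. It vanishes or is radial only on $y=0$. So the first blow-up gives an invariant divisor $E_1$ with $(a,b)=(1,2)$, and only its point in the direction $y=0$ needs attention.

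Blowing up this point gives $E_2$. In the chart $x=tz$, $y=t^2z$ at $E_1\cap E_2$,
$$
X_\alpha\circ\pi=t^4z^3\big(-2\alpha+O(t),\,O(t)\big).
$$
The lifted field, divided by $2t^3z^2$, has linear part $(1+\alpha)t\partial_t-(1+2\alpha)z\partial_z$. Thus this corner is a saddle, and (R1) holds there.

In the chart $y=x^2s$ we have $\dot s=2(1+2\alpha)(1+s^2)x^3+O(x^5)$ and
$$
X_\alpha\circ\pi=x^4\big(-2\alpha s+O(x^2),\ 2(1+2\alpha+s^2)x+O(x^3)\big).
$$
The foliation is regular along $E_2$ in this chart, and $E_2$ has $(a,b)=(1,3)$. Condition (R1) fails only at $x=s=0$. One more blow-up, $s=xs_1$, restores it. It creates one saddle and a divisor $E_3$ with $(a,b)=(3,4)$.

\smallskip
\emph{The exponents.} All corners are saddles, so all sides have level $0$. The spiral accumulates on all three divisors. On a transversal to $E_1$, the function $H$ is comparable to the power $2+2\alpha$ of the coordinate. For $E_2$ and $E_3$ the power is $2+4\alpha$. Hence the spiral is of finite type, with
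$$
\nu_1=(2+2\alpha)\mu,\qquad\nu_2=\nu_3=(2+4\alpha)\mu,
$$
and
$$
\theta_1=\frac2{\nu_1+1},\qquad\theta_2=\frac3{\nu_2+2},\qquad\theta_3=\frac4{\nu_2+1}>\theta_2 .
$$
For $\alpha\le1$ we get $\theta_1=\frac23$ and $\theta_2=\frac{3+3\alpha}{4+6\alpha}$. The latter decreases in $\alpha$ and equals $\frac23$ at $\alpha=\frac13$. For $\alpha\ge1$ we get $\theta_2=\frac35$ and $\theta_1\ge\frac23$. Thus $\kappa=1$ only for $\alpha=\frac13$, and $m\ne0$ only for $\alpha=1$. Theorem B gives all the assertions.
\qed

\section{Concluding remarks and perspectives}

Theorem B shows that an analytic spiral with $1<d<2$ never fails to be Minkowski measurable through oscillation, as the middle-third Cantor set does. The only obstruction is a power of $|\log\eps|$. It has two sources: a logarithm in the return map, and a tie between two adjacent sides. By Theorem C, each of them occurs at a polynomial focus.

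For $d=1$ and $d=2$ we have determined the dimension, but not the leading term of $|\gamma_\eps|$. For $d=1$, the regions discarded in Steps 1 and 2 of Section~\ref{sec:A} can contribute to that term. For a flat spiral, it depends on the size of $x-P(x)$ beyond all orders, which Dulac expansions do not detect.

It would also be interesting to know how the numbers $\theta_i$ constrain the cyclicity of a degenerate focus, in analogy with \cite{ZZ1,CHR}.

\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:piece}}

Along an orbit, $x$ and $y$ are monotone, and $\pi$ is Lipschitz in the chart. This bounds the lengths. The other claims are immediate in case (a), where $h=u$. In general, write the orbit as $u=u(v;h)$. Then
$$
\partial_vu=-\ell,\qquad u(0;h)=h,\qquad\partial_hu=\exp\Big(-\int_0^v\partial_u\ell\,dv\Big).
$$

In case (b), the bounds $\lambda/2\le\ell\le2\lambda$ give $|v|\le Ch$ and $u+v\ge ch-C$ along the orbit, for large $h$. Both $\ell-\lambda$ and $\partial_u\ell$ are $O(e^{-u-v})=O(e^{-ch})$. Integration gives
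$$
u=h-\lambda v+O(he^{-ch}),\qquad\partial_hu=1+O(he^{-ch}),
$$
which is (2). Setting $u=0$ gives $T(h)=h/\lambda+o(1)$ and $T'=\partial_hu/\ell\to1/\lambda$.

In case (c), both $\ell$ and $\partial_u\ell$ are $O(e^{-kh})$ as long as $u\ge h-1$. For large $h$, this inequality therefore persists for $|v|\le Kh$, and (2) follows. Taking $K=1$, we see that either $v\ge h$ or $u\ge h-1$. So again $u+v\ge ch-C$. The formula for $T$ follows by integrating $dv=(c_0+c_1x^k)x^{-k-1}dx$ from $e^{-h}$ to $1$.

In both cases $J\le Ce^{-u-v}$, since $b,b'\ge1$. Integrating over $u+v\ge cH-C$ gives the area estimate.
\qed

\subsection{Proof of Lemma~\ref{lem:int}}

Let $\tau\ge1$ and $0<t<1$. Apply $\min\{A,B\}\le A^{1-t}B^t$ in \eqref{eq:IQ}. This gives
$$
I_Q\le C\eps^t\iint e^{-(b-tL)u-(b'-tL')v}\,du\,dv=O(\eps^t).
$$

Let $\tau<1$, and write $Y=1+u+\lambda v$. If $\lambda=0$, then $L'\le b'$ and $\vartheta'\ge1$. So $\vartheta'<1$ implies $\lambda>0$.

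\smallskip
\emph{The case $\vartheta<\vartheta'$.} Substitute $Lu=\Lambda+m\log\Lambda+\zeta$. Then
$$
\frac{I_Q}{(\eps\Lambda^{-m})^\vartheta}=\frac1L\iint e^{-\vartheta\zeta-b'v}\min\Big\{J_0,\ W\Big(\frac\Lambda Y\Big)^me^{\zeta+L'v}\Big\}\,d\zeta\,dv .
$$
With $\zeta_1=\zeta+L'v$, we have
$$
e^{-\vartheta\zeta-b'v}\min\{1,e^{\zeta_1}\}
=e^{-(b'-\vartheta L')v}\min\{e^{-\vartheta\zeta_1},e^{(1-\vartheta)\zeta_1}\}\le Ce^{-c(|\zeta|+v)} .
$$
Here we used $b'>\vartheta L'$ in cases (b) and (c), and $v\le1$ in case (a). Since $Y\ge1$, the region $|\zeta|+v\ge\sqrt\Lambda$ contributes $O(\Lambda^me^{-c\sqrt\Lambda})=o(1)$. On the rest, $\Lambda/Y\to L$ and $x\to0$ uniformly. So the right-hand side tends to the finite positive number
$$
\frac1L\iint e^{-\vartheta\zeta-b'v}\min\big\{J_0(0,e^{-v}),\ L^mW(0,e^{-v})\,e^{\zeta+L'v}\big\}\,d\zeta\,dv,
$$
where $\zeta$ runs over $\R$.

The case $\vartheta'<\vartheta$ is the same with $u$ and $v$ exchanged, except that $\Lambda/Y\to L'/\lambda$.

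\smallskip
\emph{The case $\vartheta=\vartheta'$.} Put $Lu=s\xi$ and $L'v=(1-s)\xi$, where $0\le s\le1$ and $\xi=\Lambda+m\log\Lambda+\zeta$. Then
$$
\frac{I_Q}{\Lambda(\eps\Lambda^{-m})^\vartheta}=\frac1{LL'}\iint\frac\xi\Lambda\,e^{-\vartheta\zeta}\min\Big\{J_0,\ W\Big(\frac\Lambda Y\Big)^me^{\zeta}\Big\}\,d\zeta\,ds .
$$
As before, the region $|\zeta|\ge\sqrt\Lambda$ contributes $o(1)$. On the rest, uniformly,
$$
\frac\xi\Lambda\to1,\qquad\frac Y\Lambda\to\psi(s):=\frac sL+\frac{\lambda(1-s)}{L'}\ge c .
$$
Moreover, $(x,y)\to(0,0)$ for each $s\in(0,1)$. By dominated convergence, the limit is
$$
\frac1{LL'}\int_0^1\!\!\int_\R e^{-\vartheta\zeta}\min\big\{J_0(0,0),\ W(0,0)\,\psi(s)^{-m}e^\zeta\big\}\,d\zeta\,ds,
$$
which is finite and positive.
\qed

\end{document}
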